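\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[A short proof of the Douglas--Nowak theorem]{A short proof of the Douglas--Nowak theorem on amenable actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douglas and Nowak proved that a finitely generated group is a-T-menable if it acts amenably on a compact space with a quasi-invariant probability measure whose Radon--Nikodym derivatives have an integrable supremum or a nonzero infimum. We give a half-page proof that uses only basic measure theory. One application of the Cauchy--Schwarz inequality then gives Brown and Guentner's stronger conclusion that the group is amenable, and also Douglas and Nowak's Hellinger-distance criterion.
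\end{abstract}

\maketitle

\section{The theorem and its known proofs}

Let $G$ be a group with a finite symmetric generating set $S$, acting by homeomorphisms on a compact Hausdorff space $X$. For a function $\xi$ on $G\times X$, put $(g\xi)(h,x)=\xi(g^{-1}h,g^{-1}x)$. The action is \emph{(topologically) amenable} if for every $\varepsilon>0$ there are a finite set $F\subset G$ and a continuous function $\xi\colon G\times X\to[0,\infty)$, vanishing outside $F\times X$, such that
\begin{equation}\label{am}
\sum_{h\in G}\xi(h,x)^2=1,\qquad
\sum_{h\in G}(s\xi-\xi)(h,x)^2\le\varepsilon
\qquad(x\in X,\ s\in S).
\end{equation}
Definition~1 of \cite{DN} bounds half the average over $s\in S$ of the second sum. This is equivalent, because $S$ is finite.

Measures are positive Borel measures, and $(gm)(B)=m(g^{-1}B)$. For a quasi-invariant probability measure $\nu$ on $X$, write
\[
\rho_g=\frac{d(g\nu)}{d\nu},\qquad
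\overline\rho=\sup_{g\in G}\rho_g,\qquad
\underline\rho=\inf_{g\in G}\rho_g .
\]
An affine isometric action of $G$ on a Hilbert space is \emph{proper} if, for one (equivalently, every) point $v$, we have $\|gv-v\|\to\infty$ as $g$ leaves the finite subsets of $G$. A group with such an action is \emph{a-T-menable}.

\begin{theorem}[{Douglas--Nowak \cite[Theorem 3]{DN}}]\label{main}
Suppose that the action of $G$ on $X$ is amenable, and that some quasi-invariant probability measure $\nu$ satisfies
\[
\textup{(a)}\quad \int_X\overline\rho\,d\nu<\infty
\qquad\text{or}\qquad
\textup{(b)}\quad \int_X\underline\rho\,d\nu>0 .
\]
Then $G$ has a proper affine isometric action on a Hilbert space.
\end{theorem}

\subsection*{Previous proofs}
Douglas and Nowak adapt the construction by which Bekka, Cherix and Valette \cite{BCV} showed that amenable groups are a-T-menable. They build a cocycle for a non-adjointable representation on a Hilbert $C^*$-module, and twist that representation by $\rho_g^{1/2}$ to make it unitary. They derive identities for $\overline\rho$ and $\underline\rho$ from the Radon--Nikodym cocycle identity, and use these to turn the module cocycle into a Hilbert space cocycle. They assume throughout that $\rho_s$ is bounded for $s\in S$.

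The best subsequent treatment I know is that of Brown and Guentner \cite{BG}. They observed that $\overline\rho^{\,1/2}$ or $\underline\rho^{1/2}$ is a nonzero fixed vector of the Koopman representation on $L^2(X,\nu)$. They deduced that $G$ is even amenable, and that an a-T-menable action suffices for the conclusion of Theorem~\ref{main}. They obtain this from a more general result on covariant representations, proved with ideal completions of crossed products, Schur multipliers and weak containment.

\subsection*{What is new}
The contribution of this note is the proof, which rests on two simplifications.
\begin{enumerate}
\item We read $\overline\rho\,\nu$ and $\underline\rho\,\nu$ as the supremum and infimum of an orbit in an ordered set. They are then invariant by symmetry, with no computation, and both hypotheses are handled at once.
\item We write the affine action down directly. It is the action by change of variables on a coset of $L^2$ in a space of measurable functions.
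\end{enumerate}
The proof needs no operator algebras, Koopman representation, weak containment or cocycle identity. It does not assume that the $\rho_s$ are bounded, and it quotes no theorem about amenability.

The invariance in (1) is equivalent to \cite[Lemma 6]{DN} and to the fixed-vector observation of \cite{BG}. In (2), the idea of summing a sequence of almost invariant functions comes from \cite{BCV}, as it does in \cite{DN}, and describing an affine action by a coset is a standard device.

One could also assemble a proof from known pieces. One would derive the fixed vector from the cocycle identity, square it to get an invariant measure, average to prove that $G$ is amenable, and then carry out the construction of \cite{BCV}. Our proof dispenses with the cocycle computation, the fixed vector and the passage through amenability of $G$. The theorem of \cite{BCV} for finitely generated groups is the case of Theorem~\ref{main} in which $X$ is a point, so every self-contained proof must prove it. Step~2 below is no longer for general $X$ than for a point.

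\section{Proof of Theorem \ref{main}}

\emph{Step 1: there is an invariant probability measure.}
Let $M$ be the set of finite measures absolutely continuous with respect to $\nu$. Order it by $m\le m'$ if $m(B)\le m'(B)$ for all Borel sets $B$; this is the almost everywhere order on densities. Since $\nu$ is quasi-invariant, $G$ acts on $M$ by order automorphisms. Since $G$ is countable, the orbit $G\nu$ has the supremum $\overline\rho\,\nu\ge\nu$ in $M$ in case (a), and the infimum $\underline\rho\,\nu\ne0$ in case (b). Each $g\in G$ permutes the orbit, and therefore fixes this supremum or infimum. Normalizing it gives an invariant probability measure $\mu$.

\medskip
\emph{Step 2: the affine action.}
Let $\NN=\{1,2,\dots\}$, and give $\Omega=\NN\times G\times X$ the product of the two counting measures and $\mu$. The action $g(n,h,x)=(n,gh,gx)$ preserves this measure. Hence $gf=f\circ g^{-1}$ defines a linear action on real measurable functions modulo null sets, and this action preserves the $L^2$-norm.

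For each $n$, choose $\xi_n$ and $F_n$ as in \eqref{am} with $\varepsilon=2^{-n}$, and set
\[
\Xi(n,h,x)=\xi_n(h,x).
\]
Integrating \eqref{am} gives $\|s\Xi-\Xi\|_2^2\le\sum_n2^{-n}=1$ for $s\in S$. So the generators, and hence all of $G$, preserve the affine Hilbert space
\[
\Xi+L^2(\Omega),
\]
and they act on it by affine isometries.

If $g\notin F_nF_n^{-1}$, then $gF_n\cap F_n=\emptyset$. In that case $g\xi_n$ and $\xi_n$ are disjointly supported unit vectors of $L^2(G\times X)$, so $\|g\xi_n-\xi_n\|_2^2=2$. Thus, for every $N$ and every $g$ outside the finite set $\bigcup_{n\le N}F_nF_n^{-1}$,
\[
\|g\Xi-\Xi\|_2^2=\sum_{n}\|g\xi_n-\xi_n\|_2^2\ge 2N .
\]
The action is therefore proper. \qed

\section{Amenability and the Hellinger criterion}

The proof of Theorem~\ref{main} is complete. We now show that its strengthening in \cite{BG} and the second theorem of \cite{DN} both follow from one inequality. The device, replacing a vector-valued function by its pointwise norm, is familiar from Herz's majorization principle. For $u\in\ell^2(G)$, write $(su)(h)=u(s^{-1}h)$.

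\begin{lemma}\label{cs}
Let $\nu$ be any quasi-invariant probability measure, and let $\xi$ be as in \eqref{am}. Then $u(h)=\|\xi(h,\cdot)\|_{L^2(\nu)}$ defines a finitely supported unit vector of $\ell^2(G)$, and
\[
\langle su,u\rangle\ge\Bigl(1-\frac\varepsilon2\Bigr)\int_X\sqrt{\rho_s}\,d\nu\qquad(s\in S).
\]
\end{lemma}

\begin{proof}
The function $u$ vanishes outside $F$, and integrating the first part of \eqref{am} gives $\|u\|=1$. By a change of variables,
$u(s^{-1}h)^2=\int_X(s\xi)(h,x)^2\rho_s(x)\,d\nu(x)$.
The Cauchy--Schwarz inequality, applied for each $h$, gives
\[
\sum_h u(s^{-1}h)\,u(h)\ge
\int_X\sqrt{\rho_s(x)}\,\sum_h(s\xi)(h,x)\,\xi(h,x)\,d\nu(x).
\]
By \eqref{am}, the inner sum equals $1-\frac12\sum_h(s\xi-\xi)(h,x)^2\ge1-\varepsilon/2$.
\end{proof}

\begin{corollary}[Brown--Guentner \cite{BG}]\label{amen}
Under the hypotheses of Theorem~\ref{main}, $G$ is amenable.
\end{corollary}

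\begin{proof}
Apply Lemma~\ref{cs} to the invariant measure $\mu$ of Step~1, whose derivatives all equal $1$. (This case of the lemma is the classical averaging argument.) For each $\varepsilon>0$ we get a finitely supported unit vector $u\ge0$ with $\|su-u\|^2\le\varepsilon$ for all $s\in S$. This is \eqref{am} for a one-point space, that is, amenability of $G$.
\end{proof}

The squared Hellinger distance and the bottom of the spectrum of the Laplacian are
\[
H(\nu,s\nu)^2=1-\int_X\sqrt{\rho_s}\,d\nu,\qquad
\lambda_1=\inf_{u\in\ell^2(G),\ \|u\|=1}\ \frac1{|S|}\sum_{s\in S}\|su-u\|^2 .
\]
This is the normalization of $\lambda_1$ used in the proof of \cite[Theorem 7]{DN}. The definition displayed before that theorem omits the factor $1/|S|$, which Section~\ref{rem} shows to be necessary.

\begin{corollary}[{Douglas--Nowak \cite[Theorem 7]{DN}}]\label{hell}
If a quasi-invariant probability measure $\nu$ satisfies
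$\frac1{|S|}\sum_{s\in S}H(\nu,s\nu)^2<\lambda_1/2$,
then the action is not amenable.
\end{corollary}

\begin{proof}
If the action is amenable, then Lemma~\ref{cs} gives, for every $\varepsilon>0$,
\[
\frac{\lambda_1}2\le\frac1{|S|}\sum_{s\in S}\bigl(1-\langle su,u\rangle\bigr)
\le\frac1{|S|}\sum_{s\in S}\Bigl(1-\Bigl(1-\frac\varepsilon2\Bigr)\int_X\sqrt{\rho_s}\,d\nu\Bigr).
\]
Letting $\varepsilon\to0$ contradicts the hypothesis.
\end{proof}

In \cite{DN}, the test vector comes from the square root in $C^*_r(G)$ of a positive definite function. Criteria of this kind also follow from Kuhn's weak containment theorem \cite{Ku}. Vaes and Wahl \cite{VW} prove one by identifying a representation on $L^2(X,\ell^2(G))$ with a multiple of the regular representation. The explicit vector $u$ replaces these arguments.

\section{Remarks}\label{rem}

Nothing above depends on this section.

\subsection*{Countable groups}
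For a countable group, amenability of the action means that \eqref{am} can be achieved for every finite $S\subset G$. Theorem~\ref{main} and Corollary~\ref{amen} hold in this generality. In Step~2, choose $\xi_n$ for a finite set $S_n$, where the sets $S_n$ increase to $G$. For each $g$ we then have $\|g\xi_n-\xi_n\|_2^2\le2^{-n}$ for all large $n$, so again $g\Xi-\Xi\in L^2(\Omega)$. The rest is unchanged.

\subsection*{A-T-menable actions}
Step~1 also gives Brown and Guentner's extension of Theorem~\ref{main} to a-T-menable actions. For such an action there are, by definition, functions $k_n\in C_0(X\times G)$ tending to $1$ uniformly on compact sets, such that all matrices $[k_n(g_ix,g_ig_j^{-1})]_{i,j}$ are positive semidefinite. Put $\varphi_n(g)=\int k_n(x,g)\,d\mu(x)$. Since $\mu$ is invariant, integrating these matrices shows that $\varphi_n$ is positive definite. Also $\varphi_n\in c_0(G)$, and $\varphi_n\to1$ pointwise. The existence of such functions is equivalent to a-T-menability \cite[Theorem 2.1.1]{CCJJV}.

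\subsection*{Equivalent invariant measures}
After Corollary~4 of \cite{DN}, the question is raised whether (a) or (b) gives an invariant probability measure equivalent to $\nu$. In case (a), the measure $\mu$ is one, since $\overline\rho\ge1$; this is implicit in \cite{BG}. In case (b) there need not be one. Let $\ZZ$ act by translation on $\ZZ\cup\{\infty\}$, and let $\nu$ give positive mass to every point. Then $\underline\rho(\infty)=1$, so (b) holds, but the only invariant probability measure is $\delta_\infty$.

\subsection*{Sharpness}
Let $G=SL_3(\ZZ)$. It is infinite and has property (T), so it is not a-T-menable \cite{BHV}. In particular it is not amenable, and $\lambda_1>0$. Being a countable linear group, it is exact \cite{GHW}, so it acts amenably on its Stone--\v{C}ech compactification $X=\beta G$ \cite{Oz}. Every probability measure on $G\subset X$ that gives positive mass to each point of $G$ is quasi-invariant.

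Enumerate $G=\{h_1,h_2,\dots\}$, and let $\nu(\{h_k\})=2^{-k}$. Then $\overline\rho(h_k)=2^{k-1}$, so $\nu\{\overline\rho>t\}\le1/t$ for all $t>0$. Thus integrability in (a) cannot be weakened to membership in weak $L^1$.

Next let $\nu(\{h\})=u(h)^2$, where $u\in\ell^2(G)$ is a strictly positive unit vector. Then $H(\nu,s\nu)^2=\frac12\|su-u\|^2$. Such vectors approach the infimum defining $\lambda_1$: replacing $u$ by $|u|$ does not increase $\|su-u\|$, and strictly positive unit vectors are dense among the nonnegative ones. Hence the constant $\lambda_1/2$ in Corollary~\ref{hell} cannot be increased.

\end{document}
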